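# The Minimax Regret of Contextual Bandits With Machine Learning-Generated Surrogate Rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions from a machine learning (ML) model can serve as surrogate rewards in a bandit problem, even when they are biased. In Gaussian multi-armed bandits, they are known to replace the reward variance by the residual variance. We determine when this gain survives if decisions depend on a context. For every finite policy class that contains the constant policies, and for every context distribution, the minimax regret over $T$ rounds is
$$\sqrt{VT}+\frac{T}{\sqrt{N+T}}+\min\{\Psi,\sqrt{VT\Psi}\},$$
up to terms polylogarithmic in $T$ and the number of policies. Here $V$ is the mean squared error of the surrogates, $N$ is the offline sample size, and $\Psi$ is a covering quantity that we call the *search cost*. If the surrogates are seen before acting, the middle term disappears. Our main algorithm needs no reward model and no knowledge of $V$, the bias, or the context distribution. For infinite classes we obtain a dichotomy: the coefficient of $\sqrt T$ in the minimax regret vanishes with the prediction error if and only if the class has finite star number. Finally, for multi-armed bandits with arbitrary bounded rewards and features, we find and attain the exact coefficient of $\log T$ at every offline sample size, without batching.

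## 1 Introduction

In a bandit problem, a decision maker repeatedly chooses an action and sees the reward of that action only. Contextual bandits let the choice depend on the unit being served, which makes them a standard model for personalized treatment and recommendation. With $K$ actions, $T$ rounds and a class $\Pi$ of candidate policies, the classical regret guarantee is of order $\sqrt{KT\log|\Pi|}$ [2].

Rewards are costly to observe, whereas predictions of rewards are cheap. Ji, Pan, Zhu and Lei [16] formalized this by attaching an ML-generated surrogate reward to each online unit and to a pool of offline units. For multi-armed bandits (MAB) with jointly Gaussian data, they proved that surrogates with correlation $\rho$ effectively shrink the reward variance by the factor $1-\rho^2$, whatever their bias. Their treatment of non-Gaussian rewards requires large batches, and they leave contextual bandits open.

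There is reason to doubt that the gain carries over. Wei, Luo and Agarwal [31] constructed policy classes on which the regret stays of order $\sqrt T$ unless the mean squared prediction error falls below $T^{-1/2}$. A model of fixed accuracy never meets this requirement. Neither result says what to expect for a given policy class, and similar classes turn out to behave very differently. Suppose that a binary treatment is assigned using a score that is uniform on $[0,1]$, that offline data are plentiful, and that the surrogates have mean squared error $V$.

- (One cutoff) If the policies treat all units above a threshold, the minimax regret is of order $\sqrt{VT}$. The variance reduction is realized in full.
- (Two cutoffs) If the policies treat all units inside an interval, the minimax regret is at least of order $\sqrt T$ for every fixed $V>0$.

In the second case, an accurate model can still be badly wrong on one short interval, and each of many intervals has to be tried separately to find it. We show that the cost of this search is essentially the only obstacle to using surrogates.

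### 1.1 Main contributions

We first define the search cost $\Psi$ of a policy class under a context distribution. It lies between $1$ and $O(\sqrt{KT})$. We then propose Machine Learning-Assisted Policy Elimination (MLA-PE). The leading term of its regret is $\sqrt{VT\log|\Pi|}$, where $V$ is the residual variance after the best recalibration of the surrogates (Theorem 1).

We next prove lower bounds that apply to each class and each context distribution (Theorem 2). Together, these results determine the minimax regret up to polylogarithmic factors (Theorem 3), both in the offline-pool model of [16] and in the i.i.d. model of [31]. For infinite classes, they lead to a dichotomy governed by the star number (Theorem 5).

Finally, we return to the MAB problem of [16] and solve it for all distributions with bounded rewards (Theorem 6). The optimal constant depends on the joint law of features and rewards and on the limit of $N/\log T$. One index algorithm attains it, with or without a pre-trained model.

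### 1.2 Related works

The closest works are [16] and [31]. Ignoring $K$ and $\log|\Pi|$, the latter finds the rate $\min\{\sqrt T,\sqrt{VT}\,T^{1/4}\}$ for the *worst* policy class. This is the case $\Psi\asymp\sqrt T$ of Theorem 3(b). Without contexts, regret that scales with the prediction error was obtained in [30]. Control variates and biased offline data have been studied in MAB and parametric bandits [9, 21, 27, 28]. Recent contextual work treats realizable models whose surrogates have a constant bias [25], and budgeted acquisition of true rewards [20].

When a known function class contains the mean reward, variance-dependent bounds involve the eluder dimension [18, 22]. We assume no such class. The star number comes from active learning [14], and it also governs gap-dependent regret in realizable contextual bandits [13]. Covering a class by a few core policies resembles the sunflower property in agnostic reinforcement learning [17].

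Several of our tools are borrowed. These are policy elimination and its minimax design argument [11], doubly robust estimation [12], exponential weights that favor poorly estimated policies [4], and phase-dependent confidence levels [3]. Our lower bound adapts the hidden-context construction of [31] to an arbitrary class, and Theorem 3(b) uses their action remapping. Section 5 combines prediction-powered inference [1] with betting [10, 29] and with the duality behind optimal algorithms for bounded rewards [7, 15]. A general attainability criterion for bandits without auxiliary data is given in [23].

## 2 Preliminaries

### 2.1 Contextual bandits with surrogate rewards

A unit is a triple $(X,W,R)$. The context $X$ lies in a standard Borel space and has law $D$. The variable $W$ collects further features, and $R\in[0,1]^K$ is the vector of potential rewards, with $K\ge2$. Write $Z=(X,W)$. Units are i.i.d. from an unknown distribution.

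In round $t\le T$, the decision maker sees $X_t$, chooses $A_t\in[K]$, and then observes $R_t(A_t)$ and $W_t$. She also holds $N$ offline copies of $Z$, without rewards. By $N=\infty$ we mean that the law of $Z$ is known. We assume that $T\ge2$ is known.

A policy maps contexts to actions, and $\Pi$ is a countable class of at least two policies. With $\mu(\pi)=\mathbb E[R(\pi(X))]$, the regret is
$$\mathrm{Reg}_T=T\sup_{\pi\in\Pi}\mu(\pi)-\sum_{t=1}^T R_t(A_t).$$

Surrogates come from a finite class $\mathcal G$ of predictors $g(z,a)\in[0,1]$. It may consist of a single pre-trained model, or of many recalibrations of it. Define
$$V(g)=\sum_{a=1}^K\mathbb E\big[(R(a)-g(Z,a))^2\big],\qquad V=\min_{g\in\mathcal G}V(g).$$
Let $b\in(0,1]$ be a known bound on $|R(a)-g(Z,a)|$ for all $a$ and $g$. The default $b=1$ is always valid. Throughout, $\lesssim$ hides a universal constant.

### 2.2 The search cost of a policy class

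For a finite set $C\subseteq\Pi$, write $C(x)=\{\pi(x):\pi\in C\}$ and
$$u(\pi,C)=D\{x:\pi(x)\notin C(x)\}.$$
This is the fraction of units on which $\pi$ takes an action that no member of $C$ would try.

**Definition 1 (Search cost).** For $\varepsilon>0$, let $\mathfrak c(\varepsilon)$ be the least integer such that every nonempty $U\subseteq\Pi$ has a nonempty subset $C\subseteq U$ with $|C|\le\mathfrak c(\varepsilon)$ and $\sup_{\pi\in U}u(\pi,C)\le\varepsilon$. The search cost is
$$\Psi=\inf_{\varepsilon>0}\{\mathfrak c(\varepsilon)+\varepsilon T\}.$$

The requirement $C\subseteq U$ matters. We will take $U$ to be a set of nearly optimal policies, so that exploring with its members is cheap.

**Definition 2 (Star number).** The star number $\mathfrak s$ of $\Pi$ is the supremum of all $m$ for which there are policies $\pi_1,\dots,\pi_m\in\Pi$ and contexts $x_1,\dots,x_m$ with $\pi_i(x_i)\ne\pi_j(x_i)$ for all $j\ne i$.

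For $K=2$, this differs by at most one from the star number of [14].

**Proposition 1.** For every $D$, we have $\mathfrak c(\varepsilon)\le\min\{\mathfrak s,\,1+K/\varepsilon\}$. Hence $1\le\Psi\le\min\{\mathfrak s,\,1+2\sqrt{KT}\}$.

## 3 MLA-PE: algorithm and regret analysis

In this section $\Pi$ is finite.

### 3.1 Machine learning-assisted value estimator

Fix a set $U\subseteq\Pi$ of surviving policies and an integer $n\le T$, and put $L=\log(16|\Pi|^2T/n)$. We estimate the values of all policies in $U$ in two stages of $n$ rounds each, playing only policies from $U$.

**Covering stage.** Play any policy in $U$ and record the $n$ contexts. Let $\hat u$ be the empirical version of $u$. Choose a nonempty $C\subseteq U$ that attains
$$\Gamma=\min_{C}\Big\{\max_{\pi\in U}\hat u(\pi,C)+\frac{|C|L}{n}\Big\},\tag{1}$$
and set $m=|C|$.

**Estimation stage.** In round $t$ we hold distributions $q_t$ on $U$ and $\omega_t$ on $\mathcal G$. We draw a policy from $\frac12q_t+\frac12\mathrm{Unif}(C)$ and follow it. Let $p_t(a\mid x)$ be the induced action probabilities, and let $g_t=\sum_g\omega_t(g)\,g$. Define
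$$I_t=\frac{\mathbb I\{A_t\in C(X_t)\}}{p_t(A_t\mid X_t)},\qquad e_t=R_t(A_t)-g_t(Z_t,A_t),\qquad \xi_t(\pi)=I_te_t\,\mathbb I\{\pi(X_t)=A_t\}.$$
Note that $I_t\le2m$ and $|\xi_t(\pi)|\le2mb$.

Each round is also assigned $B=\lfloor N/T\rfloor$ unused offline units. Let $\bar g_t(\pi)$ be the average of $g_t(Z,\pi(X))$ over these and the current online unit, or its exact mean if $N=\infty$. The estimator is
$$\hat\mu(\pi)=\frac1n\sum_t\big(\bar g_t(\pi)+\xi_t(\pi)\big).\tag{2}$$
Here and below, sums run over the rounds of the current estimation stage.

The difficulty is that we do not know where the residuals are large, so we cannot design the exploration in advance. We instead move weight toward the policies whose estimates have been noisiest:
$$q_t(\pi)\propto\exp\Big(\sum_{s<t}\frac{\xi_s(\pi)^2}{4m^2b^2}\Big),\qquad 
\omega_t(g)\propto\exp\Big(-\sum_{s<t}\frac{I_s\,(R_s(A_s)-g(Z_s,A_s))^2}{4mb^2}\Big).\tag{3}$$
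The first rule controls the quadratic variation of all policies at once, and the second learns the best predictor. The confidence width is
$$w=\frac{16\sqrt{L\hat Q}}{n}+\sqrt{\frac{L}{2n(B+1)}}+2b\Gamma,\tag{4}$$
where
$$\hat Q=\min_{g\in\mathcal G}\hat S(g)+mb^2\log|\mathcal G|+m^2b^2L,\qquad \hat S(g)=\sum_tI_t\,(R_t(A_t)-g(Z_t,A_t))^2.$$

**Proposition 2.** Let $\Lambda=\inf_{\varepsilon>0}\{\mathfrak c(\varepsilon)\log(|\Pi|T)+\varepsilon T\}$. Given any earlier history, with probability at least $1-n/T$, we have $|\hat\mu(\pi)-\mu(\pi)|\le w$ for all $\pi\in U$, and
$$nw\lesssim\sqrt{nVL}+\sqrt{\frac{nL}{B+1}}+b\Lambda+b\sqrt{\Lambda\log|\mathcal G|}.\tag{5}$$

### 3.2 MLA-PE algorithm

> **Algorithm 1: Machine Learning-Assisted Policy Elimination (MLA-PE)**
>
> **Initialization:** $U=\Pi$.
>
> **For** $n=1,2,4,\dots$, until $T$ rounds have been played:
> 1. Run the covering stage and choose $C$ by (1).
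> 2. Run the estimation stage with the weights (3). Compute $\hat\mu$ by (2) and $w$ by (4).
> 3. Replace $U$ by $\{\pi\in U:\hat\mu(\pi)\ge\max_{\pi'\in U}\hat\mu(\pi')-2w\}$.

The algorithm uses neither $V$, nor $D$, nor $\Psi$.

### 3.3 Regret analysis

**Theorem 1.** For every distribution of $(X,W,R)$ and every $N$, Algorithm 1 satisfies
$$\mathbb E[\mathrm{Reg}_T]\lesssim\sqrt{VT\log|\Pi|}+T\sqrt{\frac{\log|\Pi|}{N+T}}+b\big(\Lambda+\sqrt{\Lambda\log|\mathcal G|}\big)\log T+1.\tag{6}$$
Moreover, $\Lambda\le\Psi\log(|\Pi|T)$.

Taking $\mathcal G$ to be a grid of affine recalibrations allows the surrogates to have arbitrary bias.

**Corollary 1.** Let the surrogate $\hat R\in[0,1]^K$ be a function of $Z$ whose coordinates have standard deviation at least $1/T$. Let $\sigma_a^2=\mathrm{Var}(R(a))$, and let $\rho_a$ be the correlation between $R(a)$ and $\hat R(a)$. For a class $\mathcal G$ that depends only on $\hat R$ and $T$,
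$$\mathbb E[\mathrm{Reg}_T]\lesssim\sqrt{T\log|\Pi|\sum_a(1-\rho_a^2)\sigma_a^2}+T\sqrt{\frac{\log|\Pi|}{N+T}}+(\Psi+K)\log^2(|\Pi|T).$$

The three terms can be read as follows.

1. The first is the classical rate, with each reward variance reduced by $1-\rho_a^2$.
2. The second is the cost of learning the mean surrogate of each policy. Even when $N=0$, it is only the full-information rate, with no factor $K$.
3. The third is negligible when $\Psi$ is polynomially smaller than $\sqrt T$, in particular when the star number is bounded.

We now show that all three terms are needed. Let $\mathcal R=\mathcal R(\Pi,D,V,N,T)$ be the minimax expected regret over all distributions with $X\sim D$, $W=\hat R\in[0,1]^K$ and $\sum_a\mathbb E(R(a)-\hat R(a))^2\le V$. The algorithm may know $D$ and $V$, and it may take actions that no policy in $\Pi$ would take. Let $\mathcal R^{\rm pre}$ be the same quantity when $\hat R_t$ is revealed before $A_t$ is chosen, as in [31].

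**Theorem 2.** Let $\Pi$ be finite or infinite, and let $0\le N\le\infty$.

(a) If $\Psi\ge4$, then $\mathcal R\ge\mathcal R^{\rm pre}\gtrsim\min\{\Psi,\sqrt{VT\Psi}\}/\log T$.

(b) If $\Pi$ contains the $K$ constant policies and $V\le K\le T$, then $\mathcal R^{\rm pre}\gtrsim\sqrt{VT}$ and $\mathcal R\gtrsim T/\sqrt{N+T}$.

(c) If $K=2$, $V\le1$ and $\Pi$ has VC dimension $d\le T$, then $\mathcal R\gtrsim\sqrt{dVT}+T\sqrt{d/(N+T)}$ for some $D$.

Our main result combines the two directions.

**Theorem 3.** Let $\Pi$ be any finite class containing the constant policies, and let $D$ be any context distribution. Suppose that $0\le V\le K\le T$ and $0\le N\le\infty$, and put
$$r=\sqrt{VT}+\min\{\Psi,\sqrt{VT\Psi}\}.$$

(a) If the surrogates are seen after acting, then
$$\frac{1}{\log T}\Big(r+\frac{T}{\sqrt{N+T}}\Big)\lesssim\mathcal R\lesssim\Big(1+r+\frac{T}{\sqrt{N+T}}\Big)\log^2(|\Pi|T).$$

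(b) If the surrogates are seen before acting, then
$$\frac{r}{\log T}\lesssim\mathcal R^{\rm pre}\lesssim(1+r)\log^3(|\Pi|T).$$

When $VT\ge\Psi$, which holds for any fixed $V>0$ once $T$ is large, Algorithm 1 with $b=1$ attains the upper bound in (a) without knowing $V$. The remaining cases use $V$ as a tuning parameter.

## 4 Extension: Infinite policy classes

The graph of a policy $\pi$ is the set of pairs $(x,\pi(x))$. Let $d$ be the VC dimension of the graphs of the policies in $\Pi$. For $K=2$, this is the usual VC dimension.

**Theorem 4.** Let $h=d\log(KT)$ and $\Lambda_h=\inf_{\varepsilon>0}\{h\,\mathfrak c(\varepsilon)+\varepsilon T\}\le h\Psi$. A restarted version of Algorithm 1 satisfies
$$\mathbb E[\mathrm{Reg}_T]\lesssim\sqrt{hVT}+T\sqrt{\frac{h}{N+T}}+\big(\Lambda_h+\sqrt{\Lambda_h\log|\mathcal G|}\big)\log^2T.$$

By Theorem 2(c), the first two terms are tight for every binary class, including their dependence on $d$, up to $\sqrt{\log T}$.

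A surrogate of fixed accuracy can improve the regret only by a constant factor, so we also want a statement free of logarithms. Define
$$\mathcal C_\Pi(V)=\limsup_{T\to\infty}\ \frac1{\sqrt T}\sup_D\mathcal R(\Pi,D,V,\infty,T).$$

**Theorem 5.** Let $0<V\le1$. If $\mathfrak s<\infty$, then $\sqrt V\lesssim\mathcal C_\Pi(V)\lesssim\mathfrak s\sqrt V$. If $\mathfrak s=\infty$, then $\mathcal C_\Pi(V)\ge1/96$. In particular, $\mathcal C_\Pi(V)\to0$ as $V\to0$ if and only if the star number is finite.

The negative half can also be stated for correlations. Let $\zeta$ be an independent fair coin, and replace each $R(a)$ and $\hat R(a)$ by $(R(a)+\zeta)/2$ and $(\hat R(a)+\zeta)/2$. This halves the regret and gives $\sigma_a^2\ge1/16$, so that $\rho_a^2\ge1-4V$ for every $a$.

Thresholds on the line have $\mathfrak s=2$. Intervals have $\mathfrak s=\infty$, and their lower bound already holds for uniform contexts. Linear rules in dimension $p\ge2$ also have $\mathfrak s=\infty$, as points on a circle show. For them, however, a regular context distribution restores the gain.

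**Proposition 3.** Let $K=2$, and let $\Pi$ consist of half-space rules on $[0,1]^p$. If $D$ has a bounded density, then $\Psi=O(T^{p/(2p+1)})$, with a constant depending on $p$ and the density bound.

## 5 Extension: The exact constant for non-Gaussian MAB

### 5.1 Basic settings

We now return to the protocol of [16], in which there are no contexts and each arm has its own offline pool. Pulling arm $k$ yields a pair $(W,R)\sim P_k$. Here $R\in[0,1]$, the feature $W$ lies in a compact metric space, and $P_k$ is arbitrary. The feature may be a scalar surrogate, or the raw input from which surrogates would be computed.

The pool of arm $k$ consists of $N_k$ draws from the marginal $P_k^W$. We assume that $N_k/\log T\to\kappa_k\in[0,\infty]$. Let $\mu_k$ be the mean reward, $\mu^\star=\max_k\mu_k$ and $\Delta_k=\mu^\star-\mu_k$. An algorithm is *uniformly good* if its expected regret is $o(T^\eta)$ for every instance and every $\eta>0$.

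For a suboptimal arm, define
$$J_k(\alpha,\kappa)=\min_{Q:\ \mathbb E_Q[R]\ge\mu^\star}\big\{\alpha\,\mathrm{KL}(P_k\|Q)+\kappa\,\mathrm{KL}(P_k^W\|Q^W)\big\},$$
$$\nu_k(\kappa)=\inf\{\alpha>0:J_k(\alpha,\kappa)\ge1\},$$
with the convention $0\cdot\infty=\infty\cdot0=0$. The value $\nu_k(0)$ is the classical constant of [7].

### 5.2 A distribution-free upper confidence bound

Fix an arm and a triple $\theta=(\lambda,f,c)$, where $\lambda>0$, $f$ is a bounded predictor and $c\in\mathbb R$. From the first $n$ online and the first $N$ offline observations, define
$$\bar\mu_{n,N}(\theta,\ell)=c+\frac1{n\lambda}\Big[\ell-\sum_{i=1}^n\log\big(1+\lambda(f(W_i)-R_i)\big)-\sum_{i=1}^N\log\Big(1+\frac{n\lambda}{N}(c-f(W_i^{\rm off}))\Big)\Big].\tag{7}$$
We use this formula if $\lambda(1-f)\le1$ and $n\lambda(f-c)\le N$ everywhere, and set $\bar\mu_{n,N}=\infty$ otherwise. Replacing $\log(1+x)$ by $x$ in (7) gives the prediction-powered estimator of [1] plus the bonus $\ell/(n\lambda)$.

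**Proposition 4.** For every $\theta$, $n\ge1$ and $N\ge0$, we have $\mathbb P(\bar\mu_{n,N}(\theta,\ell)<\mu_k)\le e^{-\ell}$.

Fix a countable, uniformly dense set of continuous functions that includes the rational constants. Let $\theta_1,\theta_2,\dots$ list all triples with $f$ in this set and $\lambda,c$ rational. Pre-trained predictors may be inserted anywhere in the list.

> **Algorithm 2.** Pull each arm once. In each later round $t$, pull the arm $k$ with the largest index
> $$\mathrm{UCB}_{k,n}(t)=\min_{j\le n,\ n'\le n,\ N'\le N_k}\bar\mu_{n',N'}\Big(\theta_j,\ \log(t\log^2t)+2\log\big(jn'(N'+1)\big)\Big),$$
> where $n$ is its current number of pulls.

### 5.3 Regret analysis

**Theorem 6.** Suppose that $\mu^\star<1$. Every uniformly good algorithm satisfies
$$\liminf_{T\to\infty}\frac{\mathbb E[\mathrm{Reg}_T]}{\log T}\ge\sum_{k:\Delta_k>0}\Delta_k\,\nu_k(\kappa_k).$$
Algorithm 2 is uniformly good, and for it $\mathbb E[\mathrm{Reg}_T]/\log T$ converges to the right-hand side.

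**Proposition 5.** With $v_k=\mathbb E_{P_k}[\mathrm{Var}(R\mid W)]$,
$$1-\mu^\star\le\Delta_k\,\nu_k(\infty)\le\frac{2v_k}{\Delta_k}+2.$$

Every surrogate computed from $W$ satisfies $v_k\le(1-\rho_k^2)\sigma_k^2$. So when $N_k/\log T\to\infty$, the leading constant $2(1-\rho_k^2)\sigma_k^2/\Delta_k$ of the batched result in [16] is achieved without batches, up to an additive $2$. The lower bound shows that, unlike in the Gaussian model, even a perfect surrogate leaves logarithmic regret.

## 6 Conclusion

The value of surrogate rewards in contextual bandits is governed by the residual variance, the offline sample size and the search cost of the policy class. The variance reduction known for Gaussian arms extends when the search cost is small, and no fixed level of predictive accuracy can remove the search cost.

Some questions remain. Our bounds on the search term differ by a factor polynomial in $\log(|\Pi|T)$, and hence in the dimension of the class. The minimization (1) is a set-cover problem and (3) enumerates policies, so we make no claim of computational efficiency. Our results also require bounded rewards and i.i.d. units.

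## Appendix A: Proof

The *mass* of a set of context–action pairs is its measure under the product of $D$ and the counting measure. The whole space has mass $K$. The quantity $u(\pi,C)$ is the mass of the part of the graph of $\pi$ that lies outside the graphs of $C$. We write $\mathbb E_t$ for expectation given everything observed before round $t$.

### A.1 Analysis of the search cost and the estimator

**Proof of Proposition 1.** Start with any single policy in $U$. As long as some $\pi\in U$ has $u(\pi,C)>\varepsilon$, add it to $C$. Each addition covers new mass greater than $\varepsilon$, so the process stops with $|C|\le1+K/\varepsilon$.

Now pass to a minimal subset of $C$ with the same union of graphs. This does not change $u$. Each remaining policy contains a pair $(x,a)$ that no other remaining policy contains, so at most $\mathfrak s$ policies remain. Optimizing over $\varepsilon$ bounds $\Psi$. ∎

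**Lemma 1.** Let $Y_1,\dots,Y_n$ be adapted, and let $x>0$. Each of the following holds with probability at least $1-e^{-x}$.

(i) If $0\le Y_t\le\beta$, then $\sum Y_t\le2\sum\mathbb E_tY_t+\beta x$.

(ii) If $0\le Y_t\le\beta$, then $\sum\mathbb E_tY_t\le2\sum Y_t+2\beta x$.

(iii) If $\eta>0$ is a constant and $|\eta Y_t|\le1/2$, then $\sum(Y_t-\mathbb E_tY_t)\le\eta\sum Y_t^2+x/\eta$.

*Proof.* On $[0,1]$ we have $e^y\le1+2y$ and $e^{-y}\le1-y/2$. For $|y|\le1/2$ we have $e^{y-y^2}\le1+y$. Hence the exponentials of
$$\sum\frac{Y_t-2\mathbb E_tY_t}{\beta},\qquad\sum\frac{\frac12\mathbb E_tY_t-Y_t}{\beta},\qquad\sum\big(\eta Y_t-\eta^2Y_t^2-\eta\mathbb E_tY_t\big)$$
have mean at most one in the respective cases. Markov's inequality finishes the proof. ∎

**Proof of Proposition 2.** Put $M=|\Pi|$ and $\delta=n/T$, so that $e^{-L}=\delta/(16M^2)$.

*Step 1: the cover.* Apply Lemma 1(i) and (ii) with $x=|C'|L$ to every nonempty $C'\subseteq\Pi$ and every $\pi\in\Pi$. The total failure probability is at most $2\sum_{j\ge1}M^{j+1}e^{-jL}\le\delta/4$. Outside this event, for all such pairs,
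$$u(\pi,C')\le2\hat u(\pi,C')+\frac{2|C'|L}{n},\qquad\hat u(\pi,C')\le2u(\pi,C')+\frac{|C'|L}{n}.$$
Use the first inequality for the chosen set $C$, and the second for the subsets of $U$ supplied by Definition 1. This gives
$$\max_{\pi\in U}u(\pi,C)\le2\Gamma,\qquad mL\le n\Gamma\le2\inf_{\varepsilon>0}\{\mathfrak c(\varepsilon)L+\varepsilon n\}\lesssim\Lambda.\tag{8}$$
From now on we condition on the covering stage.

*Step 2: the bias.* The function $g_t$ is fixed before round $t$. Given the past and $X_t$, the action $A_t$ is independent of $(W_t,R_t)$. Therefore
$$\mathbb E_t[\bar g_t(\pi)+\xi_t(\pi)]=\mu(\pi)-\mathbb E\big[(R(\pi(X))-g_t(Z,\pi(X)))\,\mathbb I\{\pi(X)\notin C(X)\}\big],$$
where the last expectation is over a fresh unit. By (8), this differs from $\mu(\pi)$ by at most $2b\Gamma$.

*Step 3: a pathwise bound on the quadratic variation.* We use two standard exponential-weights arguments [8]. Let $y_t(\pi)=\xi_t(\pi)^2/(4m^2b^2)\in[0,1]$. The inequality $e^y\le1+2y$ shows that the logarithm of $\sum_{\pi\in U}\exp(\sum_{s\le t}y_s(\pi))$ increases by at most $2\sum_\pi q_t(\pi)y_t(\pi)$ in round $t$. Hence, for every $\pi\in U$,
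$$\sum_t\xi_t(\pi)^2\le4m^2b^2\log M+2\sum_t\sum_{\pi'}q_t(\pi')\xi_t(\pi')^2.$$
Because $q_t\{\pi':\pi'(X_t)=A_t\}\le2p_t(A_t\mid X_t)$, the inner sum is at most $2I_te_t^2$.

Next put $\alpha_t=I_t/(4mb^2)\le1/(2b^2)$. The function $z\mapsto e^{-\alpha_tz^2}$ is concave on $[-b,b]$, so
$$\sum_g\omega_t(g)\,e^{-\alpha_t(R_t(A_t)-g(Z_t,A_t))^2}\le e^{-\alpha_te_t^2}.$$
The product of the left-hand sides over $t$ telescopes to $|\mathcal G|^{-1}\sum_ge^{-\hat S(g)/(4mb^2)}$. Thus
$$\sum_tI_te_t^2\le\min_g\hat S(g)+4mb^2\log|\mathcal G|.$$
Combining the two bounds,
$$\sum_t\xi_t(\pi)^2\le16\,\hat Q\qquad\text{for all }\pi\in U.\tag{9}$$

*Step 4: the size of $\hat Q$.* Each summand of $\hat S(g)$ lies in $[0,2mb^2]$. Its conditional mean is
$$V_C(g)=\sum_a\mathbb E\big[(R(a)-g(Z,a))^2\,\mathbb I\{a\in C(X)\}\big]\le V(g),$$
which does not depend on $t$. Define the constant
$$\bar Q=n\min_gV_C(g)+mb^2\log|\mathcal G|+m^2b^2L.$$
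Apply Lemma 1(i) with $x=L$ to a minimizer of $V_C$. Apply Lemma 1(ii) with $x=L+\log|\mathcal G|$ to every $g$. With probability at least $1-2e^{-L}$, we obtain
$$\hat Q\le3\bar Q,\qquad\bar Q\le5\hat Q.\tag{10}$$

*Step 5: the fluctuations.* Let $\eta=\frac14\sqrt{L/\bar Q}\le1/(4mb)$, so that $|\eta\xi_t|\le1/2$. Apply Lemma 1(iii) to $\pm\xi_t(\pi)$ for every $\pi\in U$. Outside an event of probability $2Me^{-L}$, (9) and (10) give
$$\Big|\sum_t(\xi_t(\pi)-\mathbb E_t\xi_t(\pi))\Big|\le16\eta\hat Q+\frac L\eta\le(4\sqrt3+4\sqrt5)\sqrt{L\hat Q}\le16\sqrt{L\hat Q}.$$
Given the past, $\bar g_t(\pi)$ is an average of $B+1$ independent variables in $[0,1]$. By the Azuma–Hoeffding inequality, outside a further event of probability $2Me^{-L}$,
$$\Big|\sum_t(\bar g_t(\pi)-\mathbb E_t\bar g_t(\pi))\Big|\le\sqrt{\frac{nL}{2(B+1)}}\qquad\text{for all }\pi\in U.$$
Together with Step 2, this proves $|\hat\mu(\pi)-\mu(\pi)|\le w$. The total failure probability is at most $\delta/4+(4M+2)e^{-L}\le\delta$.

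Finally, $L\hat Q\le3L\bar Q\le3\{nVL+b^2(mL)\log|\mathcal G|+b^2(mL)^2\}$. Combining this with (8) gives (5). ∎

### A.2 Proof of regret upper bound

**Proof of Theorem 1.** The phase with parameter $n$ begins in round $2n-1$, so only phases with $n\le T$ occur. Call a completed phase *good* if the event of Proposition 2 holds. Let $\bar w_n$ be the deterministic upper bound on $w$ given by (5), and put $\bar w_{1/2}=1$.

Suppose that all phases before phase $n$ are good. Then an optimal policy has survived, and every surviving policy is within $4\bar w_{n/2}$ of optimal. The second statement remains true in all later rounds, because $U$ only shrinks. Each played policy is drawn from $U$ independently of the current unit.

Phase $n$ therefore costs at most $2n\cdot4\bar w_{n/2}$. With probability at most $n/T$ it is the first bad phase, and in that case all later rounds together cost at most $4T\bar w_{n/2}$. Summing over dyadic $n\le T$,
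$$\mathbb E[\mathrm{Reg}_T]\le12\sum_nn\bar w_{n/2}\lesssim1+\sum_nn\bar w_n.\tag{11}$$
There are $O(\log T)$ phases. Also $\sum_n\sqrt{n\log(16|\Pi|^2T/n)}\lesssim\sqrt{T\log|\Pi|}$ and $B+1\ge(N+T)/(2T)$. Substituting (5) into (11) gives (6). ∎

**Proof of Corollary 1.** Let $\mathcal G$ consist of the maps $\alpha_a+\beta_a\hat R(a)$, clipped to $[0,1]$, with all $\alpha_a,\beta_a\in T^{-1}\mathbb Z\cap[-T,T]$. Then $\log|\mathcal G|\lesssim K\log T$.

The least-squares coefficients of $R(a)$ on $\hat R(a)$ lie in $[-T,T]$. Rounding them changes the prediction by at most $1/T$, and the least-squares residual is orthogonal to this change. Clipping only reduces the error. Hence $V\le\sum_a(1-\rho_a^2)\sigma_a^2+K/T^2$. Now apply (6) with $b=1$ and $\sqrt{\Lambda\log|\mathcal G|}\le\Lambda+\log|\mathcal G|$. ∎

### A.3 Proof of regret lower bound

**Lemma 2.** Let $F,S_1,\dots,S_m$ be disjoint sets of context–action pairs, where $F$ contains the graph of some policy in $\Pi$. Suppose that $S_i$ has mass at least $\varepsilon$ and lies in the graph of a policy $\pi_i\in\Pi$. Suppose also that the part of this graph outside $F$ has mass at most $2\varepsilon$. Then, for every $N$ and every real $\psi$ with $1\le\psi\le\min\{m,\varepsilon T\}$,
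$$\mathcal R^{\rm pre}\ge\tfrac1{96}\min\{\psi,\sqrt{VT\psi}\}.$$

*Proof.* Put $\vartheta=\psi/(\varepsilon T)\le1$ and $\gamma=\min\{1,\sqrt{VT/\psi}\}$. In every instance, let $\hat R(a)=1/2$ if $(X,a)\in F$, and $\hat R(a)=1/2-\gamma\vartheta/8$ otherwise. The offline data then have the same law in all instances.

In instance $0$, set $R=\hat R$. In instance $i\ge1$, also set $R=\hat R$, except that on $S_i$ a bonus of $\gamma/2$ is added independently with probability $\vartheta$. The mean squared error is at most $\gamma^2\vartheta\varepsilon/2\le V$.

Fix an algorithm. Let $H_i$ be the number of rounds with $(X_t,A_t)\in S_i$, and let $\alpha_i=\vartheta\,\mathbb E_0[H_i]$. In instance $0$ the optimal value is $1/2$, so
$$\mathbb E_0[\mathrm{Reg}_T]\ge\frac\gamma8\sum_i\alpha_i.$$
If every $\alpha_i$ exceeds $1/12$, this is at least $\gamma\psi/96$.

Otherwise, fix $i$ with $\alpha_i\le1/12$. Couple the runs in instances $0$ and $i$ until the first bonus is collected. This shows that a bonus is ever collected with probability at most $\alpha_i$. After the first bonus, each round yields another with conditional probability at most $2\vartheta\varepsilon$. The expected number of bonuses is therefore at most $\alpha_i(1+2\psi)\le\psi/4$, and the expected total reward is at most $T/2+\gamma\psi/8$.

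On the other hand, in instance $i$,
$$T\mu(\pi_i)\ge T\Big(\frac12-\frac{\gamma\vartheta}{8}\cdot2\varepsilon+\frac{\gamma\vartheta\varepsilon}{2}\Big)=\frac T2+\frac{\gamma\psi}{4}.$$
So the regret in this instance is at least $\gamma\psi/8$. ∎

We also use the Bretagnolle–Huber inequality [19, Theorem 14.2]: for any event $E$,
$$P(E)+Q(E^c)\ge\tfrac12e^{-\mathrm{KL}(P\|Q)}.\tag{12}$$

**Lemma 3.** Suppose that the contexts are partitioned into $d\le T$ cells of equal probability. Suppose that every assignment of actions $1$ and $2$ to the cells agrees $D$-almost everywhere with a policy in $\Pi$. If $V\le1$, then $\mathcal R\gtrsim\sqrt{dVT}+T\sqrt{d/(N+T)}$.

*Proof.* For $\sigma\in\{\pm1\}^d$, let $Y$ be Bernoulli with mean $1/2+\sigma_j\Delta$ on cell $j$. Set $R(2)=\hat R(2)=1/2$, and $R(a)=\hat R(a)=0$ for $a>2$. We use two families of instances.

- In the first, $R(1)=\hat R(1)=Y$. Put $n=N+T$ and $s=1$. This family is needed only for $N<\infty$.
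- In the second, $\hat R(1)=1/2$ and $R(1)=1/2+\sqrt V(Y-1/2)$. Put $n=T$ and $s=\sqrt V$.

In either family, the history before a round is a randomized function of at most $n$ copies of $(X,Y)$. Take $\Delta=\frac14\sqrt{d/n}\le\frac14$. Flipping $\sigma_j$ changes the law of the history by at most $16\Delta^2n/d=1$ in KL divergence.

Given that $X_t$ falls in cell $j$, (12) shows that $A_t$ is suboptimal with probability at least $1/(4e)$, on average over $\sigma_j$. Each such action costs at least $s\Delta$, and some policy in $\Pi$ is optimal at almost every context. The regret averaged over $\sigma$ is thus at least $s\Delta T/(4e)$. ∎

**Proof of Theorem 2.** (a) Since $\mathfrak c(1)=1$, we have $\Psi\le T+1$. Put $\varepsilon_0=\Psi/(2T)\in[2/T,1)$. The definition of $\Psi$ gives $\mathfrak c(\varepsilon_0)\ge\Psi/2$. Choose $U\subseteq\Pi$ whose smallest cover at level $\varepsilon_0$ has $\mathfrak c(\varepsilon_0)$ elements.

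Build a cover $C\subseteq U$ greedily, starting from any single policy. While $\sup_{\pi\in U}u(\pi,C)>\varepsilon_0$, find $\varepsilon\in\{2^j\varepsilon_0:j\ge0\}$ such that this supremum lies in $(\varepsilon,2\varepsilon]$. Then add a policy with $u(\pi,C)>\varepsilon$.

There are at least $\Psi/2-1\ge\Psi/4$ additions. The level $\varepsilon$ never increases, and it takes at most $\log_2T$ values. So some level $\varepsilon$ accounts for $m\ge\Psi/(4\log_2T)$ consecutive additions $\pi_1,\dots,\pi_m$.

Let $F$ be the union of the graphs in $C$ just before $\pi_1$ is added, and let $S_i$ be the set newly covered by $\pi_i$. These sets satisfy the hypotheses of Lemma 2. Moreover, $\varepsilon T\ge\Psi/2\ge2$. We may therefore take $\psi=\max\{1,\Psi/(4\log_2T)\}$, which proves (a).

(b) Let $\hat R\equiv1/2$ and $R(a)=1/2+\sqrt{V/K}\,(Y(a)-1/2)$, where the $Y(a)$ are Bernoulli and independent of $X$. This is a $K$-armed Bernoulli bandit scaled by $\sqrt{V/K}$, and the offline data carry no information. For $T\ge K$, Bernoulli bandits have minimax regret $\gtrsim\sqrt{KT}$ [2, proof of Theorem 5.1]. This gives $\mathcal R^{\rm pre}\gtrsim\sqrt{VT}$. The second bound is Lemma 3 with $d=1$, applied with $\min\{V,1\}$ in place of $V$.

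(c) Apply Lemma 3 with $D$ uniform on $d$ shattered points. ∎

### A.4 Proof of the minimax characterization

**Proof of Theorem 3.** The lower bounds follow from Theorem 2. When $\Psi<4$, part (a) of that theorem is not needed, because then $r\le3\sqrt{VT}$. For the upper bounds, take $\mathcal G=\{\hat R\}$.

*Part (a).* If $VT\ge\Psi$, apply Theorem 1 with $b=1$. Otherwise, set $b=\max\{\sqrt{VT/\Psi},1/\Psi\}\le1$. Run the algorithm on the rewards
$$R'(a)=\hat R(a)+\mathrm{clip}_{[-b,b]}\big(R(a)-\hat R(a)\big)\in[0,1].$$
Their residuals are bounded by $b$ and have total mean square at most $V$. Since $(|z|-b)_+\le z^2/(4b)$, we have $\sum_a\mathbb E|R(a)-R'(a)|\le V/(4b)$. The regrets for $R$ and $R'$ therefore differ by at most $VT/(2b)\le\sqrt{VT\Psi}$. Also $b\Psi\le1+\sqrt{VT\Psi}$, so (6) gives the claim.

*Part (b).* After the same clipping, it remains to remove the second term of (6). We treat $(X,\hat R)$ as the context and use no offline data.

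Let $a^+$ maximize $\hat R(a)$, and let $G(\pi)=\hat R(a^+)-\hat R(\pi)\in[0,1]$, where $\hat R(\pi)$ is the surrogate of the action taken by $\pi$. Put $J=\lceil\log_2T\rceil$. For $\sigma\in\{2^{-j}:0\le j\le J\}$, let $\pi^\sigma$ follow $\pi$ if $G(\pi)\le\sigma$ and play $a^+$ otherwise. The class $\Pi^+=\{\pi^\sigma\}$ contains $\Pi$ and is closed under these operations.

If $\pi$ and $\pi'$ agree at a context, then so do $\pi^\sigma$ and $\pi'^\sigma$. Covering each value of $\sigma$ separately shows that the covering numbers of $\Pi^+$ are at most $(J+1)\mathfrak c(\varepsilon)$.

Let $\pi^\sharp$ be optimal in $\Pi^+$, and write $G=G(\pi^\sharp)$. Comparing $\pi^\sharp$ with $(\pi^\sharp)^\sigma$ and applying the Cauchy–Schwarz inequality gives
$$\mathbb E[G;G>\sigma]\le\sqrt{2V\,\mathbb P(G>\sigma)}\le\sqrt{2V\,\mathbb E[G;G>\sigma]/\sigma}.$$
Thus $\mathbb E[G;G>\sigma]\le2V/\sigma$. Summing over the dyadic ranges of $G$ yields $\mathbb E[G^2]\le\tau^2:=4JV+T^{-2}$.

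Run Algorithm 1 on $\Pi^+$ with two changes. First, before choosing $C$, discard every $\pi$ for which the mean of $G(\pi)^2$ over the covering stage exceeds $2\tau^2+L/n$. Skip this step if it would empty $U$. By Lemma 1, outside an event of probability $(|\Pi^+|+1)e^{-L}$, the policy $\pi^\sharp$ is kept, and every kept policy satisfies $\mathbb E[G(\pi)^2]\le4\tau^2+4L/n$.

Second, replace $\bar g_t(\pi)$ by $-G_t(\pi)$, which shifts all the estimated values by a common amount. In Step 5 of the proof of Proposition 2, Bernstein's inequality now replaces the Azuma–Hoeffding inequality. The middle term of (4) can therefore be replaced by a constant multiple of $\tau\sqrt{L/n}+L/n$.

The failure probability of a phase is still at most $n/T$, and (11) applies unchanged. The second term of (6) becomes $O(\tau\sqrt{T\log|\Pi^+|}+\log^2(|\Pi|T))$, and $\Lambda$ grows by a factor $O(\log T)$. This proves (b). ∎

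### A.5 Proof for infinite policy classes

**Proof of Theorem 4.** Play arbitrarily in round $1$, and then use epochs $(n,2n]$ for $n=1,2,4,\dots$. At the start of an epoch, form $\Pi_n\subseteq\Pi$ by keeping one policy for each pattern of actions on the first $n$ contexts. Sauer's lemma gives $|\Pi_n|\le(Kn+1)^d$. The covering numbers of $\Pi_n$ are at most those of $\Pi$.

Run Algorithm 1 on $\Pi_n$ with horizon $n$, $b=1$ and $\lfloor N/T\rfloor$ fresh offline units per round. Truncating the last epoch cannot increase its expected regret against $\Pi_n$, since the algorithm plays only members of $\Pi_n$.

The sets $\{\pi\ne\pi'\}$ induce at most $(2Kn+1)^{2d}$ patterns on $2n$ points. By the $\varepsilon$-net theorem [5], for $\varepsilon\ge2/n$, the probability that one of them has measure above $\varepsilon$ and misses all $n$ contexts is at most $2(2Kn+1)^{2d}2^{-\varepsilon n/2}$. Hence $\mathbb E[\sup_\Pi\mu-\max_{\Pi_n}\mu]\lesssim h/n$.

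Restricting to $\Pi_n$ thus costs $O(h)\le O(\Lambda_h)$ per epoch. Summing (6) over the epochs finishes the proof. ∎

**Proof of Theorem 5.** *Infinite star number.* Let $m=\lfloor\sqrt T\rfloor$. In Definition 2, the pairs $(x_i,\pi_i(x_i))$ are distinct, so each context occurs at most $K$ times. We can therefore find $\pi_0,\dots,\pi_m$ as in that definition with distinct contexts.

Let $D$ be uniform on $x_1,\dots,x_m$, let $S_i=\{(x_i,\pi_i(x_i))\}$, and let $F$ be the complement of $\bigcup_iS_i$. Then $F$ contains the graph of $\pi_0$. Lemma 2 with $\varepsilon=1/m$ and $\psi=m$ gives $\mathcal R\ge m/96$ as soon as $VT\ge m$.

The same bound holds for interval rules under the uniform distribution. In that case, take $\pi_1,\dots,\pi_m$ to treat $m$ disjoint intervals of length $1/m$, and let $F$ be the graph of the rule that treats no one.

*Finite star number.* The lower bound is Lemma 3 with $d=1$, after relabeling the actions, with $D$ a point mass at a context where two policies differ.

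For the upper bound, note that the graphs have VC dimension at most $\mathfrak s$, since a shattered set of pairs yields a family as in Definition 2. We use elimination in phases of length $n=1,2,4,\dots$. Since $D$ is known, Proposition 1 provides $C\subseteq U$ with $|C|\le\mathfrak s$ and $\sup_{\pi\in U}u(\pi,C)\le1/T$.

Draw policies uniformly from $C$, with induced action probabilities $p(a\mid x)$. Put $\Phi=(R(A)-\hat R(A))/p(A\mid X)$, so that $|\Phi|\le\mathfrak s$ and $\mathbb E[\Phi^2]\le\mathfrak sV$. Estimate $\mu(\pi)$ by $\mathbb E[\hat R(\pi(X))]$ plus the sample mean of $\Phi\,\mathbb I\{\pi(X)=A\}$. The bias is at most $1/T$.

Let $S$ be the supremum over $U$ of the deviations of these sample means from their expectations. For a fixed function $\Phi$ multiplied by the indicators of a class of VC dimension at most $\mathfrak s$, the maximal inequality in [26, Theorems 2.6.4 and 2.14.1] gives
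$$\mathbb E[S]\lesssim\sqrt{\mathfrak s\,\mathbb E[\Phi^2]/n}.$$
By Bousquet's inequality [6], with probability at least $1-e^{-x}$,
$$S\lesssim\mathbb E[S]+\sqrt{\mathbb E[\Phi^2]\,x/n}+\mathfrak sx/n.$$
Take $x=\log(T/n)$. With probability at least $1-n/T$, all the estimates are then accurate to within a known width
$$w_n\lesssim\mathfrak s\sqrt{V(1+x)/n}+\mathfrak s(1+x)/n.$$

Discard the policies whose estimates are more than $3w_n$ below the supremum of the estimates. On the good event, this preserves $\sup_U\mu$ and leaves only policies within $5w_n$ of it. The argument for (11) bounds the regret by a constant times $1+\sum_nnw_n\lesssim\mathfrak s\sqrt{VT}+\mathfrak s\log^2T$. ∎

**Proof of Proposition 3.** Fix $U$, and divide the cube into $J^p$ equal cells. For each cell center and each action that some policy in $U$ takes there, put one such policy into $C$. Then $|C|\le2J^p$.

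For an action $a$, let $E_a$ be the set where no policy in $U$ takes $a$, and let $E_a'\supseteq E_a$ be the set where no policy in $C$ does. Both sets are convex, and they contain the same cell centers. So every cell that meets $E_a'\setminus E_a$ meets the boundary of one of them.

The boundary of a convex set meets $O(J^{p-1})$ cells. The part of the graphs of $U$ left uncovered thus has total mass $O(1/J)$. Continuing as in the proof of Proposition 1 gives $\mathfrak c(\varepsilon)\le2J^p+O(1/(J\varepsilon))$. Hence $\Psi=O(J^p+\sqrt{T/J})$, and we take $J=\lceil T^{1/(2p+1)}\rceil$. ∎

### A.6 Proof for non-Gaussian MAB

**Proof of Proposition 4.** Let $\mathcal E$ be the product of all the arguments of the logarithms in (7). They are nonnegative and independent. Using $1+x\le e^x$,
$$\mathbb E[\mathcal E]\le e^{n\lambda(\mathbb Ef-\mu_k)}\,e^{n\lambda(c-\mathbb Ef)}=e^{n\lambda(c-\mu_k)}.$$
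For $N=0$, the same bound holds because $f\le c$. The event $\bar\mu_{n,N}<\mu_k$ is the event $\mathcal E>e^{\ell+n\lambda(c-\mu_k)}$, so Markov's inequality applies. ∎

From now on, fix a suboptimal arm and drop the index $k$. The set of laws with mean at least $\mu^\star$ is weakly compact, and KL divergence is weakly lower semicontinuous. So the minimum defining $J$ is attained. By Pinsker's inequality, every such law satisfies $\mathrm{KL}(P\|Q)\ge2\Delta^2$. The next lemma shows that (7) can extract all of the information measured by $J$.

**Lemma 4.** Suppose that $\alpha>0$, $0<\kappa<\infty$ and $J(\alpha,\kappa)>1$. Then there are $\lambda>0$, $c\in\mathbb R$ and a continuous $f$ such that
$$\alpha\,\mathbb E\log\big(1+\lambda(f(W)-R)\big)+\kappa\,\mathbb E\log\Big(1+\frac{\alpha\lambda}{\kappa}(c-f(W))\Big)+\alpha\lambda(\mu^\star-c)>1,\tag{13}$$
and the arguments of both logarithms are strictly positive everywhere. For $\kappa=0$, the same holds with $f\equiv c$ and the middle term omitted.

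*Proof.* On a compact metric space, the Donsker–Varadhan formula gives
$$\mathrm{KL}(P\|Q)=\sup_\phi\{\mathbb E_P\phi+1-\mathbb E_Qe^\phi\},$$
where $\phi$ ranges over continuous functions. Apply it to both divergences, with test functions $\phi(w,r)$ and $\chi(w)$. Enforce the constraint on the mean by a multiplier $\alpha\lambda\ge0$.

The resulting objective is affine and weakly continuous in $Q$, and it is concave and continuous in $(\phi,\chi,\lambda)$. Sion's minimax theorem [24] gives
$$J(\alpha,\kappa)=\sup_{\phi,\chi,\lambda}\big\{\alpha(\mathbb E_P\phi+1)+\kappa(\mathbb E_P\chi+1)-\beta\big\},$$
where
$$\beta=\max_{w,r}\big\{\alpha e^{\phi(w,r)}+\kappa e^{\chi(w)}+\alpha\lambda(r-\mu^\star)\big\}.$$
Choose $(\phi,\chi,\lambda)$ with value above $1$. By continuity, we may take $\lambda>0$. Define $f$ and $c$ by
$$\alpha(1+\lambda f)=\beta+\alpha\lambda\mu^\star-\kappa e^\chi,\qquad\alpha(1+\lambda c)=\beta+\alpha\lambda\mu^\star-\kappa.$$
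Then
$$1+\lambda(f(w)-r)\ge e^{\phi(w,r)},\qquad\alpha\lambda(c-f)=\kappa(e^\chi-1),\qquad\alpha\lambda(\mu^\star-c)=\alpha+\kappa-\beta.$$
Substituting these relations gives (13). ∎

**Proof of Theorem 6.** Let $n_k(T)$ be the number of pulls of arm $k$. It suffices to compare $\mathbb E[n_k(T)]/\log T$ with $\nu(\kappa)$.

*Lower bound.* Take $0<\alpha<\nu(\kappa)$. There is a law $Q$ with mean at least $\mu^\star$ such that
$$\alpha\,\mathrm{KL}(P\|Q)+\kappa\,\mathrm{KL}(P^W\|Q^W)<1.\tag{14}$$
Replace $Q$ by $(1-\varepsilon)Q+\varepsilon\,Q^W\otimes\delta_1$. This keeps the marginal, raises the mean strictly above $\mu^\star$, and increases $\mathrm{KL}(P\|Q)$ by at most $-\log(1-\varepsilon)$. So (14) still holds for small $\varepsilon$.

Arm $k$ is the unique best arm in the instance where $Q$ replaces $P$. Apply (12) to the event $\{n_k(T)>T/2\}$. Since the algorithm is uniformly good, the chain rule for KL divergence gives
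$$\mathbb E[n_k(T)]\,\mathrm{KL}(P\|Q)+N_k\,\mathrm{KL}(P^W\|Q^W)\ge(1-o(1))\log T.$$
Comparing this with (14) yields $\liminf\mathbb E[n_k(T)]/\log T\ge\alpha$.

*Upper bound.* By Proposition 4 and a union bound over $(j,n',N')$, the index of a fixed optimal arm falls below $\mu^\star$ in round $t$ with probability $O(1/(t\log^2t))$. These probabilities are summable. The indices increase with $t$, so
$$\mathbb E[n_k(T)]\le O(1)+\sum_{n=1}^T\mathbb P\big(\mathrm{UCB}_{k,n}(T)\ge\mu^\star\big).\tag{15}$$

First consider $n\ge n_1=\lceil64\log T/\Delta^2\rceil$. Use $N'=0$ and a triple $(\lambda,1,1)$ with rational $\lambda\in[\Delta/4,\Delta/2]$. For large $T$, the threshold $\ell$ is at most $4\log T$. The inequality $\log(1+x)\ge x-x^2/2$ for $x\ge0$ then bounds the index by the sample mean plus $\Delta/2$. By Hoeffding's inequality, these terms of (15) are at most $e^{-n\Delta^2/2}$, and they sum to $O(1)$. In particular, the algorithm is uniformly good.

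Now take $\alpha>\nu(\kappa)$. Since $\mathrm{KL}(P\|Q)\ge2\Delta^2$, we have $J(\alpha,\kappa)>1$. If $\kappa=0$, put $\kappa'=0$.

If $\kappa>0$, we claim that $J(\alpha,\kappa')>1$ for some finite $\kappa'\in(0,\kappa)$. Otherwise, take $\kappa_i\uparrow\kappa$ and a weak limit point $Q$ of the corresponding minimizers. Lower semicontinuity gives $\alpha\,\mathrm{KL}(P\|Q)+\kappa_i\,\mathrm{KL}(P^W\|Q^W)\le1$ for every $i$. This contradicts $J(\alpha,\kappa)>1$.

Apply Lemma 4 at $(\alpha,\kappa')$. Its conclusions are stable under small uniform perturbations, so they hold for some listed triple $\theta_j=(\lambda,f,c)$. Put $n_0=\lceil\alpha\log T\rceil$ and $N'=\lceil\kappa'\log T\rceil$. For large $T$, we have $j\le n_0$ and $N'\le N_k$, formula (7) applies, and the threshold is $\ell=(1+o(1))\log T$.

By the law of large numbers,
$$\frac{n_0\lambda\,\big(\mu^\star-\bar\mu_{n_0,N'}(\theta_j,\ell)\big)}{\log T}$$
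converges in probability to the left-hand side of (13) minus one, which is positive. Hence $\mathbb P(\mathrm{UCB}_{k,n_0}(T)\ge\mu^\star)\to0$.

The index is nonincreasing in $n$. So (15) is at most $n_0+o(1)\,n_1+O(1)=(\alpha+o(1))\log T$. Letting $\alpha\downarrow\nu(\kappa)$ completes the proof. ∎

**Proof of Proposition 5.** By definition, $1/\nu(\infty)$ is the minimum of $\mathrm{KL}(P\|Q)$ over laws with $Q^W=P^W$ and mean at least $\mu^\star$.

For the first inequality, take $Q=(1-\varepsilon)P+\varepsilon P^W\otimes\delta_1$ with $\varepsilon=\Delta/(1-\mu_k)$. This law is feasible, and $\mathrm{KL}(P\|Q)\le-\log(1-\varepsilon)\le\Delta/(1-\mu^\star)$.

For the second, let $\lambda=\Delta/(v+\Delta)$ and $Y=1+\lambda(\mathbb E_P[R\mid W]-R)\ge0$. Every feasible $Q$ has $\mathbb E_Q[Y]\le1-\lambda\Delta$.

If $v>0$, the inequality $\log(1+x)\ge x-x^2/(2(1-\lambda))$ for $x\ge-\lambda$ gives $\mathbb E_P[\log Y]\ge-\lambda\Delta/2$. If $v=0$, then $\mathbb E_P[\log Y]=0$. In both cases,
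$$\mathrm{KL}(P\|Q)\ge\mathbb E_P[\log Y]+1-\mathbb E_Q[Y]\ge\frac{\Delta^2}{2(v+\Delta)},$$
which is the second inequality. ∎
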